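\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Def}{Definition}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Ex}[Def]{Example}
\newtheorem{Fact}[Def]{Fact}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\vph}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\IBP}{\operatorname{IBP}}

\title[Critical point criteria for Feynman integrals]
{Critical point criteria for master integrals and magic relations}
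\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We examine two criteria that describe the integration-by-parts
  reduction of Feynman integrals in terms of critical points:
  the count of master integrals by Lee and Pomeransky,
  and the equivalence of magic relations with non-isolated critical points
  proposed by Crisanti, Frellesvig, Pokraka, and Smith.
  For every graph and arbitrary external momenta,
  we prove the first when the internal masses are independent,
  and the second when they satisfy at most one relation.
  We then show by two-loop examples that both are false in general.
  The second fails in both directions.
\end{abstract}

\maketitle

\section{Introduction}
An $L$-loop Feynman integral has denominators
$P_i=q_i^2+\mu_i$ $(1\leq i\leq n)$,
where $\mu_i$ is a squared mass and $q_i$ is a linear combination of
the loop momenta $k_1,\ldots,k_L$ and the external momenta.
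Its Symanzik polynomials are obtained by writing
$\sum_i x_iP_i=\sum_{j,j'}A_{jj'}\,k_j\cdot k_{j'}+2\sum_j B_j\cdot k_j+C$
and setting
\begin{align}
  \label{symanzik}
  U:=\det A,\qquad
  F:=UC-\sum_{j,j'}(\operatorname{adj}A)_{jj'}\,B_j\cdot B_{j'}
  =F_0+U\sum_{i=1}^n\mu_ix_i .
\end{align}
Here, $U$ and $F_0$ are homogeneous of degrees $L$ and $L+1$,
and they do not involve $\mu=(\mu_1,\ldots,\mu_n)$.
Up to Gamma factors, the integral of $\prod_iP_i^{-a_i}$
in dimension $D$ equals
\begin{align}
  \label{integral}
  \int_{\mathbb{R}_{>0}^n}G^{\la}\prod_{i=1}^n x_i^{a_i-1}\,dx,
  \qquad G:=U+F,\quad \la:=-D/2 ;
\end{align}
see \cite{LP}.
The integrals with all $a_i\in\Z_{>0}$ form a sector,
and its subsectors arise by setting some of the $x_i$ to zero.
The number $\nu$ of master integrals of the sector is the dimension of its span
modulo integration by parts and modulo the proper subsectors.
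A magic relation is a nontrivial integration-by-parts identity of the sector
in which only integrals of proper subsectors remain.
We are concerned with the following two statements about
the critical variety $\Crit(G):=\{x\in\C^n\mid dG=0,\ G\neq0\}$.
\begin{itemize}
\item[(LP)] If $\Crit(G)$ is finite, then $\nu$ is the number of its points,
  counted with multiplicity.
\item[(M)] The sector has a magic relation if and only if
  $\Crit(G)$ has positive dimension.
\end{itemize}

Reduction by integration by parts goes back to
Chetyrkin and Tkachov \cite{CT}.
In 2006, Baikov \cite{Baikov} tied the irreducibility of an integral
to the existence of critical points.
In 2013, Lee and Pomeransky \cite{LP} formulated (LP),
which has become a standard tool; see \cite{PS} and \cite{CLMP}
for recent uses.
Their derivation by Lefschetz thimbles does not control
the behavior of $G$ at infinity.
For arbitrary polynomials such control is necessary,
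as Broughton \cite{Broughton} had shown,
and \cite[Appendix A]{FGL} points out that (LP) rests on genericity assumptions.
Bitoun, Bogner, Klausen, and Panzer \cite{BBKP} proved that
for generic complex $a_i$ the number of master integrals is
an Euler characteristic, but that count does not separate the sectors.
Magic relations were noticed in reduction programs \cite{SS}, \cite{MU},
and they obstruct the methods that work one cut at a time.
In 2026, Crisanti, Frellesvig, Pokraka, and Smith \cite{CFPS}
proposed (M) and built a test for magic relations on it.
They support (M) by examples and by an argument
under additional assumptions.

We prove both statements for general masses and disprove them for special ones.
Let $c$ be the number of independent algebraic relations that
the masses satisfy once the external momenta are fixed.
We show that (LP) holds if $c=0$ and that (M) holds if $c\leq1$.
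The main point is to regard the masses as the Fourier duals of the $x_i$.
For $c\leq 1$, magic relations then come from torsion in a module over the Weyl algebra,
and the contiguity $\la\mapsto\la+1$ locates this torsion.
For the counterexamples, we use the intersection pairing to pass to
cohomology with compact support,
which can be computed by cutting the space into pieces.

The plan of the paper is the following.
Section \ref{sec-cohomology} expresses master integrals and magic relations
by twisted cohomology groups.
In Sections \ref{sec-general} and \ref{sec-proof},
we prove the positive results (Theorem \ref{main}).
In Section \ref{sec-magic}, we give two-loop sectors
that have a master integral or a magic relation,
but no critical point at all
(Proposition \ref{vertex} and Theorem \ref{magic-empty}).
In Section \ref{sec-line}, we give a two-loop sector for which (LP) fails
with $c=1$, and which for special masses has a critical line
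but no magic relation (Theorem \ref{kite}).

To our knowledge, neither statement had been proved for all graphs
under a condition on the masses alone,
and no counterexample to (M) had been given.
Our condition $c=0$ for (LP) is optimal.
Each implication in (M) fails for $c=3$;
we do not decide the case $c=2$.

\section{Twisted cohomology groups and magic relations}
\label{sec-cohomology}
In Sections \ref{sec-cohomology}--\ref{sec-proof},
$U\neq0$ and $F_0$ may be any homogeneous polynomials of degrees
$L\geq1$ and $L+1$, and $\mu\in\C^n$.
Let $K_0\subset\C$ be the field generated by the coefficients of $U$ and $F_0$,
and put
$$
c:=n-\operatorname{tr.deg}_{K_0}K_0(\mu).
$$
The dimension is an indeterminate in integral reduction.
Accordingly, we always assume that $\la\in\C$ is transcendental over $K_0(\mu)$.

Let $S$ be a variety with a nowhere vanishing regular function $G$.
We write $H_c^j(S)$ for the cohomology with compact support of
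the rank one local system spanned by $G^{\la}$,
and we call $S$ acyclic if all these groups vanish.
If $S$ is smooth and affine, $H^j(S,\na)$ denotes the cohomology of
the algebraic forms $\Omega^{\bullet}(S)$ with the differential
$\na:=d+\la\,d\log G\wedge$.

\begin{Fact}[\cite{Deligne}, \cite{AK}]
  \label{duality}
  Let $S$ be smooth and affine of dimension $m$.
  Then $H^j(S,\na)$ is the singular cohomology of
  the local system spanned by $G^{-\la}$, and the intersection pairing
  $$
  H^j(S,\na)\times H_c^{2m-j}(S)\longrightarrow\C
  $$
  is perfect.
  Restriction to an affine open subset is the transpose of extension by zero.
\end{Fact}

We also use the K\"unneth formula and the long exact sequence that relates
$H_c^{\bullet}$ of a variety, of a closed subset, and of its complement.

\begin{Lem}
  \label{tools}
  \begin{enumerate}[(1)]
  \item If $S$ is a principal $\C^*$-bundle and $G$ is homogeneous of nonzero degree,
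    then $S$ is acyclic.
  \item If $S$ is the complement in $\C$ of the zeros of a polynomial $G$
    with exactly two distinct zeros,
    then $H_c^1(S)$ is one-dimensional and the other groups vanish.
  \item If $G=G_0(z)+t\,g(z)$ is a polynomial on $\C^m\times\C$, then
    $$
    H_c^j(\{G\neq0\})\simeq H_c^{j-2}(\{z\in\C^m\mid g=0,\ G_0\neq0\}).
    $$
  \end{enumerate}
\end{Lem}
\begin{proof}
  In (1), the monodromy on each fiber is nontrivial, so each fiber is acyclic.
  In (2), the local system is nontrivial and $\chi(S)=-1$.
  In (3), the open part $g\neq0$ is isomorphic to $\{g\neq0\}\times\C^*$
  by $(z,G)$, so it is acyclic.
  The closed part is $\{g=0,\ G_0\neq0\}\times\C$.
\end{proof}

We return to $G=U+F$.
For $J\subset\{1,\ldots,n\}$, we put
$$
T:=\C^n-\{G=0\},\qquad T_J:=T\cap\{x_i=0\ (i\in J)\}.
$$
As in \cite{LP}, \cite{LWY}, and \cite{CFPS},
we integrate by parts in the representation (\ref{integral}).
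We allow poles along $G=0$, that is, shifts of the dimension,
and we do not impose symmetry relations.
The integrands of the subsector $J$ are the forms of top degree on $T_J$.
Thus,
$$
\nu=\dim H^n(T,\na).
$$
If $\eta$ is a form on $T_J$ of degree $\dim T_J-1$,
Stokes' theorem gives the identity
$$
\IBP_J(\eta):=\na\eta+\sum_{i\notin J}\pm\,\eta|_{x_i=0}
\ \in\ \bigoplus_{J'}\Omega^{\rm top}(T_{J'}),
$$
where the signs come from the boundary of the orthant.

\begin{Def}
  A magic relation of the sector is an identity $\IBP_{\emptyset}(\vph)$
  with $\na\vph=0$ that is not a linear combination of
  identities $\IBP_J(\eta)$ with $J\neq\emptyset$.
\end{Def}

The condition $\na\vph=0$ says that the sector drops out.
The second condition makes precise the requirement in \cite{CFPS}
that the identity be nontrivial.

\begin{Lem}
  \label{magic}
  \begin{enumerate}[(1)]
  \item If $H^{n-1}(T,\na)=0$, the sector has no magic relation.
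  \item If the restriction $H^{n-1}(T,\na)\to H^{n-1}(T_{\{i\}},\na)$
    is nonzero for some $i$, the sector has a magic relation.
  \end{enumerate}
\end{Lem}
\begin{proof}
  If $\vph=\na\eta$, then
  $\IBP_{\emptyset}(\vph)=\sum_i\pm\IBP_{\{i\}}(\eta|_{x_i=0})$,
  because the terms on the faces of codimension two cancel in pairs.
  This gives (1).
  In any combination of identities with $J\neq\emptyset$,
  the component on $T_{\{i\}}$ is $\na$-exact.
  This gives (2).
\end{proof}

Every magic relation constructed below comes from (2),
so it involves a master integral of a subsector with $n-1$ denominators.

\section{The criteria for general masses}
\label{sec-general}
We put
$$
f:=\frac{F}{U},\quad f_0:=\frac{F_0}{U},\quad \kappa:=\frac{1}{L+1},\quad
\Phi:=-\grad\,(f_0+\kappa\log U):\{U\neq0\}\longrightarrow\C^n ,
$$
where $\grad$ is the vector of partial derivatives.
The map $\Phi$ is defined over $K_0$ and does not depend on $\mu$.

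\begin{Lem}
  \label{fiber}
  We have $\Crit(G)=\Phi^{-1}(\mu)$ as schemes, and $f=\kappa-1$ on it.
\end{Lem}
\begin{proof}
  Since $\sum_i x_i\pa_iG=(L+1)G-U$, we have $U\neq0$ and $1+f=\kappa$ on $\Crit(G)$.
  The fiber $\Phi^{-1}(\mu)$ is defined by $df+\kappa\,d\log U=0$,
  and Euler's formula gives $1+f=\kappa$ there as well.
  The lemma now follows from $dG/U=df+(1+f)\,d\log U$.
\end{proof}

We call $\mu$ tame if every sequence in $\{U\neq0\}$ whose image under $\Phi$
tends to $\mu$ has a subsequence that converges in $\{U\neq0\}$.
This is an analogue of the tameness of polynomials in \cite{Broughton}.

\begin{Prop}
  \label{tame}
  Suppose that $\mu$ is tame and that $\Crit(G)$ is finite and reduced,
  possibly empty.
  Then $H^j(T,\na)=0$ for $j\neq n$, and $\nu=\#\Crit(G)$.
\end{Prop}

The proof occupies Section \ref{sec-proof}.
To treat masses that are not tame, we pass to the Schwinger integrand $U^{\la}e^{-f}$.
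Let $\Omega$ be the space of polynomial forms on $\C^n$, and put
$$
\CE:=\bigl(\Omega[1/U],\ d+(\la\,d\log U-df)\wedge\bigr).
$$
The next lemma lifts to cochains the usual passage between
the two integral representations (cf.~\cite{LP}, \cite{BBKP}).

\begin{Lem}
  \label{schwinger}
  There are isomorphisms $H^j(\CE)\simeq H^j(T,\na)$ that commute with
  the restriction to $x_i=0$ whenever $x_i$ does not divide $U$.
\end{Lem}
\begin{proof}
  Put $\CA:=(\Omega[1/G],\na)$ and $\CA':=(\Omega[1/(UG)],\na)$.
  We give $x_i$ and $dx_i$ weight one.
  For $\vph\in\CE$ of weight $j\in\Z$, we define
  $$
  \Theta(\vph):=\frac{\Gamma(j-\la)}{\Gamma(-\la)}\,(1+f)^{-j}\vph\ \in\CA' .
  $$
  Since $G=U(1+f)$ and $f$ has weight one, $\Theta$ is a map of complexes.
  Both $\Theta$ and the inclusion $\CA\subset\CA'$ commute with restriction,
  so it suffices to show that they are quasi-isomorphisms.
  Let $\iota$ be the contraction with $\sum_ix_i\pa_i$.
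  On each complex, let $E$ be the anticommutator of $\iota$ with the differential.

  The quotient $\CA'/\CA$ has the exhaustive $E$-stable filtration
  $U^{-r}\CA/\CA$ $(r\geq0)$.
  Its graded pieces are $(U^{-r}\Omega/U^{-r+1}\Omega)[1/F]$,
  and $E$ acts on their elements of weight $j$ by $j+(L+1)\la\neq0$.
  Thus $E$ is both bijective and null-homotopic on $\CA'/\CA$,
  and this complex is exact.

  If $F=0$, then $\Theta$ is bijective. Suppose that $F\neq0$,
  and put $\vartheta:=d\log U/L$, so that $\iota\vartheta=1$.
  For $\CC=\CE$ or $\CA'$, put $\bar{\CC}:=\CC/(\vartheta\wedge\CC)$.
  The map $\vph\mapsto(\bar{\vph},\overline{\iota\vph})$ identifies $\CC$,
  up to a shift, with the cone of $E$ on $\bar{\CC}$,
  and $\Theta$ respects this identification.
  It remains to check that $E$ is injective on $\bar{\CE}$ and on
  $\bar{\CA}'=\bar{\CE}[(1+f)^{-1}]$, and that $\Theta$ is bijective on the cokernels.
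  Now $\bar{\CE}$ is a torsion-free graded $\C[f]$-module,
  so it is a directed union of free graded modules.
  Hence it suffices to consider $\C[f]\vph$ with $\vph$ of weight $j$.
  With $z:=1+f$, the two operators are
  \begin{align*}
    E(f^r\vph)&=(r+j+L\la)f^r\vph-f^{r+1}\vph &&(r\geq0),\\
    E(z^r\vph)&=(r+j+(L+1)\la)z^r\vph-(r+\la)z^{r-1}\vph &&(r\in\Z).
  \end{align*}
  Both are injective with one-dimensional cokernel.
  The first cokernel is spanned by $\vph$, and the second by any $z^r\vph$,
  in particular by $\Theta(\vph)$.
\end{proof}

We put $K:=K_0(\la)$ and consider the module
$$
M:=K[x,1/U]\cdot u,\qquad u:=U^{\la}e^{-f_0},
$$
over the Weyl algebra $K\langle x,\pa\rangle$.
Then $\CE$ is the Koszul complex of $\pa_1-\mu_1,\ldots,\pa_n-\mu_n$ on $M\otimes_K\C$.
Let $\C_{\mu}$ be the field $\C$ with $\pa_i$ acting as $\mu_i$.
By Lemma \ref{schwinger},
\begin{align}
  \label{tor}
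  H^{n-j}(T,\na)\simeq\Tor_j^{K[\pa]}(M,\C_{\mu}).
\end{align}

\begin{Lem}
  \label{symbol}
  Let $Q=\sum_{r=0}^m\la^rQ_r$ with $Q_r\in K_0[\pa]$.
  If $Q$ annihilates a nonzero element of $M$, then $Q_m\circ\Phi=0$.
\end{Lem}
\begin{proof}
  We may write the element as $gu$ with $g\in K_0[\la,x,1/U]$.
  We grade this domain by $\deg\la=\deg x_i=1$.
  We have $\pa_i(gu)=(\xi_ig+\pa_ig)u$, where
  $\xi_i:=\la\,\pa_i\log U-\pa_if_0$ has degree zero
  and $\pa_i$ lowers the degree.
  Let $g'$ be the component of $g$ of highest degree.
  The component of $Q(gu)/u$ in degree $m+\deg g'$ is $\la^mQ_m(\xi)g'$.
  Hence $Q_m(\xi)=0$ identically in $(\la,x)$.
  The substitution $\la=-\kappa$ turns $\xi$ into $\Phi$.
\end{proof}

\begin{Th}[General masses]
  \label{main}
  \begin{enumerate}[(1)]
  \item If $c=0$, then $\Crit(G)$ is finite and reduced, $\nu=\#\Crit(G)$,
    and $H^j(T,\na)=0$ for $j\neq n$.
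  \item If $c\leq1$, then the sector has a magic relation if and only if
    $\Crit(G)$ has positive dimension.
  \end{enumerate}
\end{Th}
\begin{proof}
  The map $\Phi$ is finite and \'etale, possibly of degree zero,
  over a dense Zariski open subset of $\C^n$ defined over $K_0$.
  If $c=0$, this subset contains $\mu$,
  and (1) follows from Lemma \ref{fiber} and Proposition \ref{tame}.

  For (2), let $Z$ be the Zariski closure of the image of $\Phi$.
  It is irreducible and defined over $K_0$.
  We distinguish three cases.

  \emph{Case 1: $\mu\notin Z$.}
  Then $\Crit(G)$ is empty and $\mu$ is tame.
  All the groups $H^j(T,\na)$ vanish by Proposition \ref{tame},
  so there is no magic relation.

  \emph{Case 2: $Z=\C^n$.}
  The positive-dimensional components of the fibers of $\Phi$ lie in
  the zero set of its Jacobian determinant.
  Their images therefore lie in a variety of dimension at most $n-2$
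  defined over $K_0$, and $\Crit(G)$ is finite.
  By Lemma \ref{symbol}, $M$ is torsion-free over $K[\pa]$.
  The kernel of $K[\pa]\to\C_{\mu}$ is a prime ideal of height $c\leq1$,
  whose local ring is a field or a discrete valuation ring.
  Thus $M$ is flat at this prime, and (\ref{tor}) gives $H^{n-1}(T,\na)=0$.
  There is no magic relation.

  \emph{Case 3: $\mu\in Z\neq\C^n$.}
  Since $c\leq1$, $Z$ is a hypersurface and $\mu$ is a generic point of it over $K_0$.
  Hence $\dim\Crit(G)=1$.
  We construct a magic relation.

  Apply Case 1 and (\ref{tor}) to masses that are algebraically independent over $K$.
  This gives $M\otimes_{K[\pa]}K(\pa)=0$, so $M$ is a torsion $K[\pa]$-module.
  Let $I\neq0$ be the annihilator of $u$ in $K[\pa]$.
  We claim that every element of $I$ vanishes at $\mu$.

  Let $\sigma$ be the automorphism $\la\mapsto\la+1$ of $K$ over $K_0$.
  The contiguity map $gu\mapsto\sigma(g)Uu$ is bijective and commutes with the $\pa_i$,
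  so the annihilator of $Uu$ is $\sigma(I)$.
  If $Q\in I$, then $Q^{L+1}$ annihilates $Uu$, because $(\operatorname{ad}Q)^{L+1}U=0$.
  Therefore $\sqrt{I}$ is stable under $\sigma^{-1}$.
  As a vector space, $\sqrt{I}$ is spanned by its nonzero elements $Q$
  whose set of monomials is minimal, and we may normalize one coefficient of $Q$ to be $1$.
  Then $Q-\sigma^{-1}(Q)$ has fewer monomials, so it is zero and $Q\in K_0[\pa]$.
  By Lemma \ref{symbol}, applied to a power of $Q$,
  such a $Q$ vanishes on $Z$. The claim follows.

  After renumbering, $\mu':=(\mu_1,\ldots,\mu_{n-1})$ is algebraically independent over $K$.
  Then $\C_{\mu'}$ is flat over $K[\pa_1,\ldots,\pa_{n-1}]$, and
  $$
  N:=M\otimes_{K[\pa_1,\ldots,\pa_{n-1}]}\C_{\mu'}
  $$
  is a module over $\C\langle x_n,\pa_n\rangle$ that is torsion over $\C[\pa_n]$.
  Put $\delta:=\pa_n-\mu_n$.
  By flatness, taking the coefficient of $dx_1\wedge\cdots\wedge dx_{n-1}$
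  identifies $H^{n-1}(\CE)$ with $\ker(\delta:N\to N)$.
  The restriction to $x_n=0$ becomes the natural map $\ker\delta\to N/x_nN$.

  By flatness again, the inclusion $K[\pa]/I\subset M$ gives
  $\C[\pa_n]/(R)\subset N$ for a polynomial $R\neq0$,
  and $R(\mu_n)=0$ by the claim.
  Hence there is a nonzero $v\in N$ with $\delta v=0$.
  Suppose that $v=x_nw$.
  The generalized eigenspaces of $\pa_n$ are stable under $x_n$,
  and $N$ is their direct sum.
  So we may assume that $\delta^rw\neq0$ and $\delta^{r+1}w=0$ for some $r\geq0$.
  Then
  $$
  0=\delta^{r+1}(x_nw)=(r+1)\,\delta^rw\neq0 ,
  $$
  which is absurd.
  Thus $v\notin x_nN$.
  In particular, $x_n$ is not invertible on $M$, so it does not divide $U$.
  Lemmas \ref{schwinger} and \ref{magic} (2) now give a magic relation.
\end{proof}

\begin{Cor}
  If $c=0$, the quotient of $\bigoplus_J\Omega^{\rm top}(T_J)$
  by all the identities $\IBP_J(\eta)$ has dimension
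  $\sum_J\#\Crit(G|_{T_J})$.
  In other words, the master integrals of the whole family
  can be counted sector by sector.
\end{Cor}
\begin{proof}
  The quotient is the $n$-th cohomology group of the total complex formed by
  the $\Omega^{\bullet}(T_J)$, each shifted by $|J|$.
  By Theorem \ref{main} (1), each of them has cohomology only in total degree $n$,
  of dimension $\#\Crit(G|_{T_J})$.
  This remains true if $U$ vanishes identically on $T_J$,
  because then $G|_{T_J}$ is homogeneous, and there is neither cohomology nor a critical point.
\end{proof}

\begin{Ex}
  For the one-loop bubble with lightlike external momentum,
  $U=x_1+x_2$ and $F_0=0$.
  Here $Z=\{\mu_1=\mu_2\}$, and the magic relation of Case 3
  identifies the two tadpoles of equal mass.
\end{Ex}

\section{Proof of Proposition \ref{tame}}
\label{sec-proof}
We separate the radial variable and apply Morse theory on $\{U=1\}$.
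The use of this hypersurface is mentioned in \cite[Section 3]{LP}.
If $F=0$, then $T$ is acyclic and $\Crit(G)$ is empty,
so we assume $F\neq0$. We put
$$
Y:=\mathbb{P}^{n-1}-\{U=0\},\qquad
h:=\frac{F^L}{U^{L+1}},\qquad Y^{\circ}:=Y-\{h=0\},
$$
and we twist the cohomology of $Y^{\circ}$ by the function $h^{-1}$.

\begin{Lem}
  \label{radial}
  We have $H^j(T,\na)\simeq H^{j-1}(Y^{\circ},\na)$.
  The points of $\Crit(G)$ correspond bijectively to the critical points of $h$ on $Y^{\circ}$,
  and this correspondence preserves nondegeneracy.
\end{Lem}
\begin{proof}
  The disjoint sets $T\cap\{U=0\}$ and $T\cap\{F=0\}$ are acyclic
  by Lemma \ref{tools} (1), and they do not meet $\Crit(G)$ by Lemma \ref{fiber}.
  The map $x\mapsto(f(x),[x])$ identifies the rest of $T$ with
  $(\C-\{0,-1\})\times Y^{\circ}$, and there
  $$
  G=f^L(1+f)\cdot h^{-1}.
  $$
  The first factor has exactly one critical point, which is nondegenerate.
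  The isomorphism follows from Lemma \ref{tools} (2),
  the K\"unneth formula, and Fact \ref{duality}.
\end{proof}

The hypersurface $X:=\{U=1\}$ is smooth and closed in $\C^n$,
so its induced metric is complete.
The $L$-th roots of unity act on $X$ freely by isometries, with quotient $Y$.
On $X$ we have $h=f^L$.

\begin{Lem}
  \label{PS}
  If $\mu$ is tame, every sequence $y_r\in X$ along which
  $\|d(f|_X)\|\to0$ has a convergent subsequence.
\end{Lem}
\begin{proof}
  There are $\kappa_r\in\C$ such that
  $\grad f(y_r)+\kappa_r\grad\log U(y_r)\to0$.
  After a small perturbation, we may assume $\kappa_r\neq0$.
  Put $z_r:=(\kappa/\kappa_r)y_r$.
  The two gradients are homogeneous of degrees $0$ and $-1$,
  so $\mu-\Phi(z_r)\to0$.
  By tameness, a subsequence of $z_r$ converges in $\{U\neq0\}$.
  Since $\|y_r\|=\|z_r\|\,|U(z_r)|^{-1/L}$,
  the corresponding subsequence of $y_r$ is bounded.
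\end{proof}

\begin{proof}[Proof of Proposition \ref{tame}]
  The function $\rho:=|f|^2$ on $X$ descends to $Y$.
  A regular function is a locally trivial fibration
  outside finitely many values \cite{Verdier}.
  We choose $\vep>0$ so small that $Y_{\vep}:=\{0<\rho\leq\vep\}$
  contains no critical point and is fibered by $h$ over a punctured disk.
  The eigenvalues of the monodromy on the cohomology of the fiber
  are roots of unity \cite{Katz}, whereas $\la$ is not rational.
  By the Wang sequence, the twisted singular cohomology of $Y_{\vep}$ vanishes.

  On $\{\rho\geq\vep\}$, the function $\rho$ satisfies
  the Palais--Smale condition by Lemma \ref{PS}.
  Its critical points there are those of $h$.
  They are nondegenerate of index $n-1$,
  because $\log\rho$ is locally the real part of a holomorphic Morse function.
  By Morse theory on complete manifolds \cite{Palais},
  $\{\rho\geq\vep\}$ deformation retracts onto $\{\rho=\vep\}$
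  with one $(n-1)$-cell attached for each critical point.
  Thus $Y^{\circ}$ is obtained from $Y_{\vep}$, up to homotopy, by attaching these cells.
  Its twisted cohomology lies in degree $n-1$ and has dimension $\#\Crit(G)$.
  Lemma \ref{radial} finishes the proof.
\end{proof}

\section{Magic relations without critical points}
\label{sec-magic}
From now on, the loop momenta are $k$ and $l$.
When we state a value of $c$, the masses that are left free
are taken to be algebraically independent over $K_0$.

We begin with a two-loop vertex that has two lightlike legs:
\begin{align}
  \label{four}
  &P_1=(k+l+p)^2,\quad P_2=(k+l+q)^2+\mu_2,\quad P_3=k^2+\mu_3,\quad P_4=l^2,\\
  \nonumber
  &p^2=(p-q)^2=0,\quad q^2=s,\qquad s\mu_2\mu_3(s+\mu_2)\neq0 .
\end{align}
We write $G_4$ and $T_4$ for its $G$ and $T$.
In the coordinates $a:=x_1+x_2$, $b:=x_2$, $x_3$, $x_4$,
formula (\ref{symanzik}) gives
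\begin{align}
  \label{G4}
  G_4=a(x_3+x_4)\La+x_3x_4(\La+sb),\qquad \La:=1+\mu_2b+\mu_3x_3 .
\end{align}

\begin{Prop}
  \label{vertex}
  The sector $(\ref{four})$ has one master integral, and $\Crit(G_4)$ is empty.
\end{Prop}
\begin{proof}
  At a critical point, $\pa_aG_4=(x_3+x_4)\La=0$,
  and hence $G_4=x_3x_4(\La+sb)\neq0$.
  If $x_3+x_4=0$, then $\pa_bG_4=(\mu_2+s)x_3x_4\neq0$.
  If $\La=0$, then $\pa_4G_4=G_4/x_4\neq0$.
  So there is no critical point.

  By Lemma \ref{tools} (3) with $t=a$, we have $H_c^j(T_4)\simeq H_c^{j-2}(S)$, where
  $$
  S:=\{(b,x_3,x_4)\mid(x_3+x_4)\La=0,\ x_3x_4(\La+sb)\neq0\}.
  $$
  The closed subset $\La=0$ of $S$ is acyclic, as we see by scaling $x_4$.
  On its complement we have $x_4=-x_3$, and we use the coordinates $x_3$ and $w:=\La+sb$.
  This complement is the torus $\{x_3w\neq0\}$ with the curve $\ell:=\{\La=0\}$ removed,
  and the function on it is $-x_3^2w$.
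  The torus is acyclic, so $H_c^j(S)\simeq H_c^{j-1}(\ell)$.
  On $\ell$, the function is $(s/\mu_2)\,x_3^2(1+\mu_3x_3)$.
  By Lemma \ref{tools} (2), $H_c^4(T_4)$ is one-dimensional,
  and Fact \ref{duality} gives $\nu=1$.
\end{proof}

We now add three denominators to (\ref{four}):
\begin{align}
  \label{seven}
  &P_5=(k+l+r)^2+\mu_5,\quad P_6=(k+e)^2+\mu_3,\quad P_7=(l+e)^2,\\
  \nonumber
  &e^2=e\cdot p=e\cdot q=0,\qquad 2\,e\cdot r=1 .
\end{align}
The graph consists of three chains, with two, two, and three edges.
The momenta $p,q,r,e$ are complex, or real of signature $(2,2)$.
Their Gram determinant is $s^2/16\neq0$,
and the seven denominators are linearly independent.

\begin{Th}
  \label{magic-empty}
  The sector given by $(\ref{four})$ and $(\ref{seven})$ has a magic relation,
  and its critical variety is empty.
\end{Th}
\begin{proof}
  We replace the coordinates $x_3,x_4$ by $y_3:=x_3+x_6$ and $y_4:=x_4+x_7$.
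  With $a:=x_1+x_2+x_5$ and $v:=x_1p+x_2q+x_5r$, the data in (\ref{symanzik}) are
  $$
  A=\begin{pmatrix}a+y_3&a\\ a&a+y_4\end{pmatrix},\qquad
  B_1=v+x_6e,\quad B_2=v+x_7e ,
  $$
  and $C$ does not involve $x_6$ or $x_7$.
  Since $2\,v\cdot e=x_5$, we obtain
  $$
  G=\tilde{G}(x_1,x_2,y_3,y_4,x_5)-x_5w,\qquad w:=y_4x_6+y_3x_7 ,
  $$
  where $\tilde{G}|_{x_5=0}=G_4(x_1,x_2,y_3,y_4)$.

  At a critical point, $x_5y_3=x_5y_4=0$.
  If $y_3=y_4=0$, then $U=0$, which Lemma \ref{fiber} excludes.
  Hence $x_5=0$, and $(x_1,x_2,y_3,y_4)$ lies in $\Crit(G_4)$.
  By Proposition \ref{vertex}, $\Crit(G)$ is empty.

  Next, we regard $w$ as a coordinate and put
  $T':=\{\tilde{G}-x_5w\neq0\}\subset\C^6$.
  Let $\pi:T\to T'$ be the natural map.
  Lemma \ref{tools} (3) with $t=w$ gives $H_c^6(T')\simeq H_c^4(T_4)\neq0$.
  In the same way, it reduces $T'\cap\{y_3=0\}$ to $T_4\cap\{x_3=0\}$,
  which is acyclic because $G_4=ax_4(1+\mu_2b)$ there.
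  By Fact \ref{duality}, there is a $6$-form $\psi$ on $T'$
  whose restriction to $T'\cap\{y_3\neq0\}$ is not $\na$-exact.

  Since $\psi$ has top degree, the $6$-form $\vph:=\pi^*\psi$ on $T$ is $\na$-closed.
  On $x_6=0$ we have $w=y_3x_7$, so $\pi$ maps
  $T_{\{6\}}\cap\{y_3\neq0\}$ isomorphically onto $T'\cap\{y_3\neq0\}$.
  Therefore $\vph|_{x_6=0}$ is not $\na$-exact,
  and Lemma \ref{magic} (2) applies.
\end{proof}

One might hope that a magic relation at least forces non-isolated critical points
in some subsector.
This also fails, if the Gram determinant is allowed to vanish.
Instead of (\ref{seven}), we add to (\ref{four}) the single denominator
\begin{align}
  \label{five}
  P_5=\Bigl(k+l+\frac{p+q}{2}+e\Bigr)^2+\frac{\mu_2}{2},
  \qquad e\neq0,\quad e^2=e\cdot p=e\cdot q=0 .
\end{align}
The five denominators are linearly independent, and $c=3$.

\begin{Prop}
  \label{family}
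  The sector given by $(\ref{four})$ and $(\ref{five})$ has a magic relation.
  Its critical variety is empty, and that of every subsector is finite.
\end{Prop}
\begin{proof}
  The polynomial $G$ is (\ref{G4}) with $a=x_1+x_2+x_5$ and $b=x_2+x_5/2$.
  Thus $G=G_4\circ\pi$ for a linear map $\pi$ that is bijective on $x_5=0$.
  The pullback of a nonzero class in $H^4(T_4,\na)$ gives a magic relation,
  by Lemma \ref{magic} (2).

  On the sector and on each subsector, either $a$ and $b$ are independent,
  or $b=ta$ with $t\in\{0,\frac12,1\}$, or $a=b=0$.
  If $x_3=0$ or $a=b=0$, then $G=x_4\pa_4G$, and there is no critical point.
  If $x_4=0$, then $G=ax_3\La$ has at most one.
  Suppose that $x_3$ and $x_4$ are both present.
  If $a$ and $b$ are independent, there is no critical point by Proposition \ref{vertex}.

  It remains to consider $b=ta$. Then
  $$
  G=x_4g+ax_3\La,\qquad g:=(a+x_3)\La+ts\,ax_3 .
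  $$
  If $t=0$, the critical points lie on the line $a=x_4=-x_3$,
  which contains at most one point with $f=\kappa-1$.
  If $t\neq0$, the conic $g=0$ is smooth and irreducible,
  and $ax_3\La$ is not constant on it.
  A critical point of $G$ lies over one of the finitely many critical points of
  this function on the conic, and $x_4$ is determined as the Lagrange multiplier.
\end{proof}

\begin{Rem}
  There is also an example with real Minkowski momenta.
  Add to $(\ref{four})$ a third loop with denominators
  $k'^2+\mu_5$ and $(k'+p)^2+\mu_5$, where $\mu_5\neq0$.
  Then $U$ is multiplied by $z:=x_5+x_6$, and $\mu_5z$ is added to $f$.
  By Lemma \ref{fiber} and a rescaling, a critical point would give a point of $\Crit(G_4)$,
  so there is none.
  On $x_6=0$, the complex $\CE$ is the tensor product of that of $(\ref{four})$
  with that of $z^{\la}e^{-\mu_5z}$, so its top cohomology is nonzero.
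  Since $G$ depends on $x_5,x_6$ only through $z$,
  we obtain a magic relation as in Proposition \ref{family}.
\end{Rem}

\section{A critical line without magic relations}
\label{sec-line}
For the opposite implication, we consider the two-loop vertex
\begin{align}
  \label{kite-def}
  &P_1=k^2+\mu_1,\quad P_2=(k+p)^2+\mu_1,\\
  \nonumber
  &P_3=l^2+\mu_3,\quad P_4=(l+q)^2+\mu_4,\quad P_5=(k+l)^2+\mu_5 ,
\end{align}
with $p^2=0$, $q^2=s$, and $2\,p\cdot q=\tau$. We put
$$
\beta:=s+\mu_4-\mu_3,\qquad \gamma:=\mu_1+\mu_3-\mu_5 ,
$$
and we assume
\begin{align}
  \label{open}
  s\tau\mu_1\mu_3\,(\beta^2+4s\mu_3)\,(\gamma^2-4\mu_1\mu_3)\neq0 .
\end{align}
In the coordinates $a:=x_1+x_2$, $b:=x_3+x_4$, $x_2$, $x_4$, $x_5$,
formula (\ref{symanzik}) gives $U=ab+(a+b)x_5$ and
\begin{align*}
  G&=G_0+\tau x_2x_4x_5 ,\\
  G_0&:=U\cdot(1+\mu_1a+\mu_3b+\beta x_4+\mu_5x_5)-s(a+x_5)x_4^2 .
\end{align*}
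In the open set $\{G_0\neq0\}\subset\C^4$, let
$$
S_1:=\{x_5=0\},\qquad S_2:=\{x_4=0\},\qquad S_{12}:=S_1\cap S_2 .
$$

\begin{Lem}
  \label{pieces}
  On each of $S_1$, $S_2$, and $S_{12}$,
  the function $G_0$ has exactly one critical point, which is nondegenerate,
  and $H_c^{\bullet}$ is one-dimensional and lies in the middle degree.
  The critical point on $S_1$ belongs to $S_{12}$ if and only if $\beta=0$,
  and that on $S_2$ belongs to $S_{12}$ if and only if $\gamma=0$.
\end{Lem}
\begin{proof}
  Each of the three restrictions of $G_0$ has the form studied in
  Section \ref{sec-general}, with $L=2$.
  By Lemma \ref{fiber}, Proposition \ref{tame}, and Fact \ref{duality},
  it suffices for the first assertion to check that $\Phi$ is an open embedding
  whose image contains the mass vector.

  On $S_{12}$, we have $U=ab$, $f_0=0$, and the masses $(\mu_1,\mu_3)$.
  The map $\Phi=(-\frac{1}{3a},-\frac{1}{3b})$ is an isomorphism onto $\{\mu_1\mu_3\neq0\}$.

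  On $S_1$, we have $U=ab$, $f_0=-sx_4^2/b$, and the masses $(\mu_1,\mu_3,\beta)$.
  The map
  $$
  \Phi=\Bigl(-\frac{1}{3a},\ -\frac{1}{3b}-\frac{sx_4^2}{b^2},\ \frac{2sx_4}{b}\Bigr)
  $$
  is an isomorphism onto $\{\mu_1(\beta^2+4s\mu_3)\neq0\}$.
  At the critical point, $x_4=\beta b/(2s)$.

  On $S_2$, $U$ is a nondegenerate quadratic form, $f_0=0$,
  and the masses are $(\mu_1,\mu_3,\mu_5)$. The map
  $$
  \Phi=-\frac{1}{3U}\,(b+x_5,\ a+x_5,\ a+b)
  $$
  is an isomorphism onto the complement of the dual quadric $\gamma^2=4\mu_1\mu_3$.
  At the critical point, $x_5=-3U\gamma/2$.
\end{proof}

\begin{Th}
  \label{kite}
  Under the assumption $(\ref{open})$, the sector $(\ref{kite-def})$ has
  three master integrals, and $H^j(T,\na)=0$ for $j\neq5$.
  In particular, it has no magic relation.
  Moreover:
  \begin{enumerate}[(1)]
  \item if $\beta\gamma\neq0$, then $\Crit(G)$ consists of two nondegenerate points;
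  \item if $\beta=\gamma=0$, then $\Crit(G)$ is a line.
  \end{enumerate}
\end{Th}
\begin{proof}
  Lemma \ref{tools} (3) with $t=x_2$ gives $H_c^j(T)\simeq H_c^{j-2}(S_1\cup S_2)$.
  By Lemma \ref{pieces}, the Mayer--Vietoris sequence reduces to
  $$
  0\to H_c^2(S_{12})\to H_c^3(S_1\cup S_2)\to H_c^3(S_1)\oplus H_c^3(S_2)\to0 ,
  $$
  and the groups of $S_1\cup S_2$ in the other degrees vanish.
  Fact \ref{duality} and Lemma \ref{magic} (1) give the first assertions.

  At a critical point of $G$, the derivative in $x_2$ gives $x_4x_5=0$.
  If $x_5=0$ and $x_4\neq0$, the remaining equations say that
  $(a,b,x_4)$ is the critical point on $S_1$ and that $x_2$ is its Lagrange multiplier.
  This gives one nondegenerate point if $\beta\neq0$, and none otherwise.
  In the same way, $x_4=0$ and $x_5\neq0$ give one nondegenerate point
  if $\gamma\neq0$, and none otherwise.
  If $x_4=x_5=0$, the equations reduce to $dG_0=0$, and $x_2$ is arbitrary.
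  A solution is critical on both $S_1$ and $S_2$, which forces $\beta=\gamma=0$.
  Conversely, if $\beta=\gamma=0$, the critical points on $S_1$ and $S_2$
  both coincide with the one on $S_{12}$, and $dG_0$ vanishes there.
\end{proof}

In case (1) the only relation among the masses is $\mu_2=\mu_1$,
so (LP) fails with $c=1$.
In case (2) we have $c=3$, and (M) fails.

\begin{Ex}
  Take $(\mu_1,\ldots,\mu_5)=(1,1,1,2,2)$, $s=-1$, and $\tau=-1$.
  These values are realized by real masses and by real momenta in the metric $(-,+,+,+)$.
  They satisfy $(\ref{open})$ and $\beta=\gamma=0$.
  The critical variety is the line
  $$
  x_1+x_2=-\tfrac13,\qquad x_3=-\tfrac13,\qquad x_4=x_5=0 ,
  $$
  on which $G=1/27$.
  Nevertheless, every identity in which this sector drops out
  follows from the identities of its proper subsectors.
\end{Ex}

\end{document}
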